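\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Images of Hypersurfaces]{Canonically Embedded Images of Hypersurfaces are Quotients of Weighted Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a nonsingular complex hypersurface of dimension at least three maps onto a nonsingular variety $Y$ with very ample canonical bundle. We show that the universal cover of $Y$ is a hypersurface in a weighted projective space, and that the map to it extends to a finite morphism of the ambient spaces. The same holds for every nonsingular target that is not Fano, provided the ramification is simple.
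\end{abstract}

\maketitle

\section*{Introduction}

Sheppard proves in \cite{S1} that a morphism from a hypersurface of dimension at least 3 onto a nonsingular hypersurface of general type comes from substituting polynomials into the equation of the target. In this paper the target is not assumed to be a hypersurface. We deduce that it is one, up to weights and an \'etale cover, and we classify the morphisms at the same time.

\subsection*{Theorem 1}\emph{Let $X=V(P)\subset\P^{n+1}$ be a nonsingular complex hypersurface of degree $d$ and dimension $n\geq 3$. Let $f:X\rightarrow Y$ be a surjective morphism to a nonsingular projective variety of positive dimension. Assume that either}
\begin{itemize}
\item[(1)] \emph{$\omega_Y$ is very ample, or}
\item[(2)] \emph{$Y$ is not Fano and the ramification divisor of $f$ is reduced.}
\end{itemize}
\emph{Then the universal cover of $Y$ is a hypersurface $Y'=V(G)$ in a weighted projective space $\P(a_0,\dots,a_{n+1})$, whose homogeneous coordinate ring is the section ring of the ample generator of $\Pic Y'$. The degree of $G$ divides $d$, say with quotient $m$. There are forms $F_i$ of degree $ma_i$ with no common zero in $\P^{n+1}$ such that
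$$P=G(F_0,\dots,F_{n+1}),$$
and $f$ is the map $(F_0,\dots,F_{n+1}):X\rightarrow Y'$ followed by the covering $Y'\rightarrow Y$.}
\vspace{.35cm}

Both the weights and the covering are needed. For $a\geq n+1$, the Fermat hypersurface of degree $3a$ maps onto a triple cover of $\P^n$ lying in $\P(1,\dots,1,a)$, whose canonical bundle is very ample. The Fermat hypersurface of prime degree $p\geq n+2$ has an \'etale quotient of degree $p$.

Theorem 1 also shows that many morphisms are constant. For example, no nonsingular hypersurface maps onto a nonsingular complete intersection of general type of dimension at least 3, unless the latter is itself a hypersurface. See Corollary \ref{constant}.

The motivation is the problem of finding all nonsingular images of a given hypersurface. Lazarsfeld \cite{L1} solves it in degree 1, and Paranjape and Srinivas \cite{PS} and Cho and Sato \cite{CS} solve it in degree 2. In higher degree, the earlier results that we know either prescribe the target or take $X$ very general. Sheppard \cite{S1}, \cite{S2} studies hypersurface targets by means of the Chern class inequality of \cite{ARV}, and proposes that the degree of the target always divides $d$. Chen, Lazarsfeld and Moretti \cite{CLM} study coverings between plane curves, and Lee, Luo and Zhang \cite{LLZ} study the images of a very general hypersurface. Sommese's extension theorem for ample divisors \cite{So} concerns maps with fibers of dimension at least 2; see \cite{BI} for a survey. In Theorem 1 the map is finite, and no ambient space for $Y$ is given in advance.

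The last step of the proof uses the recent solution of Gurjar's conjecture \cite{G1}, \cite{G2}. The statement that $f$ extends to a finite morphism of $\P^{n+1}$, Corollary \ref{extension}, is independent of it.

Our method requires $X$ to be nonsingular and the ramification divisor to be cut out by a form of degree at most $d-2$. This excludes most Fano targets, among them the cubic threefolds of \cite{S2}. We also do not know whether the word ``reduced'' can be dropped from (2).

\section{Outline of Proof}

We work over $\C$. The hypersurface $X=V(P)\subset \P^{n+1}$ is always nonsingular of degree $d$ with $n\geq3$, and $f:X\rightarrow Y$ is a surjective morphism to a nonsingular projective variety of positive dimension.

By the Lefschetz theorems, $X$ is simply connected and $\Pic X=\Z\,\O_X(1)$. Hence $f$ is finite and flat. Taking norms shows that the kernel of $f^*:\Pic Y\rightarrow\Pic X$ is torsion. The ramification divisor $R$ of $f$ is the zero scheme of a section $\rho$ of $\O_X(r)$, where
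\begin{equation}\label{hurwitz}
f^*\omega_Y=\O_X(d-n-2-r).
\end{equation}
We will prove the conclusion of Theorem 1 under any one of the following conditions.
\begin{itemize}
\item[(A)] There is an unramified morphism $\phi:Y\rightarrow\P^M$ with $f^*\phi^*\O(1)=\O_X(q)$ and $q+r<d$.
\item[(B)] $R$ is reduced and $r+2\leq d$.
\item[(C)] $2r+2\leq d$.
\end{itemize}
By \eqref{hurwitz}, hypothesis (1) of Theorem 1 implies (A), and hypothesis (2) implies (B). Each of the three conditions implies $r+2\leq d$.

The central object is a vector bundle $V$ on $X$. If the forms $F_i$ existed, $V$ would be the target of their Jacobian matrix. We can construct $V$ without them.

Let $H$ be an ample line bundle on $Y$, and let $U_Y$ be the complement of the zero section in the total space of $H^{-1}$. The $\C^*$-invariant vector fields on $U_Y$ form the Atiyah bundle
$$0\longrightarrow\O_Y\longrightarrow\hT_Y\longrightarrow T_Y\longrightarrow0.$$
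Define $\hT_X$ in the same way from the punctured affine cone $U_X$ over $X$. As $f^*H$ is a positive power of $\O_X(1)$, the morphism $f$ lifts to $U_X\rightarrow U_Y$. This gives a map $df:\hT_X\rightarrow f^*\hT_Y$ with determinant $\rho$. Neither $\hT_Y$ nor $df$ depends on $H$. Indeed, any two ample line bundles on $Y$ have a common power, and passing to a power replaces $U_Y$ by an \'etale quotient.

Put $E:=\O_X(1)^{\oplus n+2}$. Then $\hT_X$ is the kernel of the map $E\rightarrow\O_X(d)$ given by the partial derivatives of $P$. Define $V$ by the pushout diagram
\begin{equation}\label{pushout}
\begin{array}{ccccccccc}
0&\longrightarrow&\hT_X&\longrightarrow&E&\longrightarrow&\O_X(d)&\longrightarrow&0\\
&&\downarrow\rlap{$df$}&&\downarrow\rlap{$u$}&&\|&&\\
0&\longrightarrow&f^*\hT_Y&\longrightarrow&V&\longrightarrow&\O_X(d)&\longrightarrow&0
\end{array}
\end{equation}
and let $\theta\in H^1(X,f^*\hT_Y(-d))$ be the class of the bottom row. Since $\det u=\rho$, the adjugate of $u$ is a map
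$$v:V\longrightarrow E(r)\qquad\text{with}\qquad vu=\rho,\quad uv=\rho.$$

Near a general point of a prime divisor $D\subset X$, the map $f$ has the analytic form $(z,w)\mapsto(z^k,w)$. So the cokernel of $u$, which equals that of $df$, is cyclic at the generic point of $D$. In suitable bases over the local ring at that point,
\begin{equation}\label{smith}
u=\diag(\rho,1,\dots,1),\qquad v=\diag(1,\rho,\dots,\rho).
\end{equation}

In Section 2 we prove a vanishing theorem for $V$ on the Galois closure of $f$. In Section 3 we use it to descend $\theta$ to $Y$ and to extend $f$ over every infinitesimal neighborhood of $X$. The result is a subring of $\C[x_0,\dots,x_{n+1}]$ that contains $P$, and the $F_i$ are its generators.

\section{A Vanishing Theorem on the Galois Closure}

Let $Z$ be the normalization of $Y$ in the Galois closure of $\C(X)/\C(Y)$, with its finite maps $g:Z\rightarrow X$ and $\pi=f\circ g$. We use the same symbol for a bundle on $X$ and for its pullbacks. A line bundle on $Z$ has \emph{degree} $\lambda\in\mathbb Q$ if it is numerically equivalent to $\lambda$ times $\O_Z(1)$.

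\subsection*{Theorem 2}\emph{Assume (A), (B) or (C). If $L$ is a line bundle on $Z$ of degree $\lambda\geq d$, then
$$H^0(Z,V\otimes L^{-1})=H^1(Z,V\otimes L^{-1})=0.$$}

We will use the following form of Mumford's vanishing theorem \cite{M} several times. It follows from the Kawamata-Viehweg Theorem \cite[Theorem 4.3.1]{L2} on a resolution.

\begin{prop}\label{mumford}
If $J$ is a nef and big line bundle on a normal projective variety of dimension at least 2, then $H^0(J^{-1})=H^1(J^{-1})=0$.
\end{prop}

The other ingredient is a positivity property of divisors on $Y$. Let $B\subset Y$ be a prime divisor with normalization $\widetilde B$. Away from a subset of codimension at least 2 in $\widetilde B$, the tangent spaces of $B$ extend to a subbundle of the pullback of $T_Y$. Let $N_B$ be the quotient line bundle. Let $\hT_B$ be the kernel of $\hT_Y\rightarrow N_B$, which has rank $n$. Define $N_D$ and $\hT_D$ likewise for a prime divisor $D\subset X$.

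Suppose $\Gamma$ is a variety with a finite surjective map to $B$. A \emph{general curve on} $\Gamma$ will mean the intersection, in the normalization of $\Gamma$, of the preimages of $n-2$ general very ample divisors of $Y$. Such a curve is nonsingular, and it misses any given subset of codimension 2. By the projection formula, the degree of $N_B$ on it is a positive multiple of $c_1(N_B)\cdot H^{n-2}$. So the sign of this degree depends only on $B$.

\begin{lem}\label{ND}
Assume $d\geq2$. If $D\subset X$ is a prime divisor, then $N_D$ has positive degree on a general curve on $D$.
\end{lem}
\begin{proof}
Choose a resolution of $D$ on which $\hT_D$ extends to a subbundle of $\hT_X$, and keep the name $N_D$ for the quotient. The rank 2 bundle $W:=(E/\hT_D)(-1)$ is globally generated, and it is an extension
$$0\longrightarrow N_D(-1)\longrightarrow W\longrightarrow\O(d-1)\longrightarrow0.$$
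Let $h=c_1(\O(1))$. Since $\dim D=n-1\geq2$, positivity of the Chern classes of $W$, \cite[Section 12.1]{F}, gives
$$0\leq c_2(W)\cdot h^{n-3}=(d-1)\,\big(c_1(N_D)-h\big)\cdot h^{n-2}.$$
So $c_1(N_D)\cdot h^{n-2}\geq h^{n-1}>0$.
\end{proof}

\begin{prop}\label{NB}
Assume $d\geq 2$. If $B\subset Y$ is a prime divisor, then $N_B$ has positive degree on a general curve.
\end{prop}
\begin{proof}
Among the components of $f^{-1}(B)$, let $D$ be one with the \emph{smallest} ramification index $k$. Let $\gamma:C\rightarrow X$ be a general curve on $D$. At a general point of $D$, a local equation $b$ of $B$ pulls back to $z^k$, where $z$ is a local equation of $D$. The rule $db\mapsto(dz)^k$ defines a nonzero rational map
\begin{equation}\label{conormal}
N_B^{-1}|_C\dashrightarrow N_D^{-k}|_C.
\end{equation}
We will show that \eqref{conormal} has no poles. Then $\deg N_B|_C\geq k\deg N_D|_C$, and Lemma \ref{ND} finishes the proof.

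Fix a point of $C$, a local parameter $t$ there, and analytic coordinates on $Y$ near its image. Write $\beta(t)=f(\gamma(t))$. Let the covector $\nu(t)$ be a local generator of the subbundle $N_B^{-1}\subset\beta^*\Omega_Y$. After rescaling $\nu$, there is a constant vector $\xi$ with $\nu(t)(\xi)=1$. Map a small bidisc $\Delta$ to $Y$ by
$$(t,\epsilon)\longmapsto\beta(t)+\epsilon\xi.$$
We may assume that for $t\neq0$ the point $\beta(t)$ is a nonsingular point of $B$, over which $f$ has the form $(z,w)\mapsto(z^l,w)$ on every sheet. The scheme $X\times_Y\Delta$ is finite, flat and generically \'etale over $\Delta$. Let $\Sigma$ be its normalization.

Use the coordinates on $Y$ to regard $\nu(t)$ as a constant covector. Then
$$s(x,t,\epsilon):=\nu(t)\circ df_x$$
is a holomorphic section of the pullback of $\Omega_X$ to $\Sigma$. We claim that $s^k/\epsilon^{k-1}$ is a holomorphic section of the pullback of $\Sym^k\Omega_X$.

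Since $\Sigma$ is a normal surface, it is enough to check this over the points with $\epsilon=0$ and $t\neq0$. Near such a point, $B$ has an equation $b$ with $b\circ f=z^l$, and $l\geq k$ by the choice of $D$. Also $\nu(t)=a(t)\,db_{\beta(t)}$ for a unit $a$. Hence $X\times_Y\Delta$ is nonsingular there with coordinates $(t,z)$, and
$$\epsilon=a(t)z^l+O(z^{2l}),\qquad s=l\,a(t)z^{l-1}dz+O(z^l).$$
Therefore
\begin{equation}\label{leading}
\frac{s^k}{\epsilon^{k-1}}=z^{l-k}\Big(l^k\,a(t)\,(dz)^k+O(z)\Big),
\end{equation}
which proves the claim.

The arc $t\mapsto(\gamma(t),t,0)$ lifts to $\Sigma$, and $l=k$ along it. By \eqref{leading}, the restriction of $s^k/\epsilon^{k-1}$ to this arc is $k^k$ times the image of $\nu$ under \eqref{conormal}. So that image is holomorphic at $t=0$.
\end{proof}

\begin{cor}\label{nosplit}
Assume $r+2\leq d$. Then the bottom row of \eqref{pushout} does not split on any prime divisor $D\subset X$.
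\end{cor}
\begin{proof}
Suppose $p:V|_D\rightarrow f^*\hT_Y|_D$ is a retraction. Its kernel $K$ is isomorphic to $\O_D(d)$. Since $d>r+1$, the map $v|_D:K\rightarrow E(r)|_D$ is zero. By \eqref{smith}, $D$ is a component of $R$, and $K$ lies in the image of $u$ at a general point of $D$.

At such a point the image of $u$ is therefore the direct sum of $K$ and the image of $df$. The latter is $\hT_B$, where $B=f(D)$. So on a general curve $C$ on $D$, the map $pu:E\rightarrow\hT_B$ is generically surjective. If $\delta=\deg\O_C(1)$, this gives $\deg\hT_B|_C\geq n\delta$. By \eqref{hurwitz},
$$\deg N_B|_C\leq(n+2+r-d)\delta-n\delta\leq0,$$
contradicting Proposition \ref{NB}.
\end{proof}

Now we begin the proof of Theorem 2. On $Z$, consider the exact sequence
$$0\longrightarrow V\stackrel{v}{\longrightarrow}E(r)\longrightarrow\cQ\longrightarrow0.$$
As $\lambda>r+1$, Proposition \ref{mumford} gives
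$$H^0(Z,V\otimes L^{-1})=0,\qquad H^1(Z,V\otimes L^{-1})\cong H^0(Z,\cQ\otimes L^{-1}).$$
The sheaf $\cQ$ is killed by $\rho$. It has projective dimension at most 1 and $Z$ is normal, so by the Auslander-Buchsbaum formula its associated points have codimension 1. Fix
$$\eta\in H^0(Z,\cQ\otimes L^{-1}).$$
It suffices to show that $\eta$ vanishes at the generic point of every component of $g^{-1}(R)$.

\subsection*{Case A}
Take $H=\phi^*\O(1)$. Because $\phi$ is unramified, its derivative makes $\hT_Y$ a subbundle of $H^{\oplus M+1}$. The map $\phi\circ f$ is given by forms of degree $q$, and their Jacobian matrix is a map $E\rightarrow\O_X(q)^{\oplus M+1}$. By the chain rule, these two maps are compatible with the left square of \eqref{pushout}. So they define
$$j:V\longrightarrow\O_X(q)^{\oplus M+1}.$$

We claim that $j$ is injective on the fiber at the generic point of every prime divisor $D\subset X$. Otherwise $j|_D$ takes values in the subbundle $f^*\hT_Y|_D$. It is then a retraction, which Corollary \ref{nosplit} forbids.

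Since $juv=\rho j$, the map $ju$ induces
$$\cQ\longrightarrow\big(\O_Z(q+r)/\rho\,\O_Z(q)\big)^{\oplus M+1}.$$
This is injective at every point of codimension 1. Indeed, $j$ is a split injection there by the claim. So if $\rho$ divides $ju(x)$, then $u(x)=\rho y=uv(y)$ for some $y$, whence $x=v(y)$.

Finally, $\lambda>q+r$ implies
$$H^0(Z,L^{-1}(q+r))=H^1(Z,L^{-1}(q))=0.$$
So the target has no sections after twisting by $L^{-1}$, and $\eta=0$.

\subsection*{Case B}
All ramification indices of $f$ along divisors are at most 2, so the same holds for $\pi$. Hence $g$ is unramified over the generic points of $R$, and $\rho$ is a uniformizer at the generic point of each component $\Gamma$ of $g^{-1}(R)$. As $\rho$ kills $\cQ$, it is enough to show that $\eta|_\Gamma$ vanishes generically.

By \eqref{smith}, $v|_\Gamma$ has generic rank 1. Choose a resolution $\Gamma'\rightarrow\Gamma$ on which its image lies in $K(r+1)$, for a line subbundle $K\subset\O_{\Gamma'}^{\oplus n+2}$. There is then a map
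$$\cQ|_{\Gamma'}\otimes L^{-1}\longrightarrow\big(\O_{\Gamma'}^{\oplus n+2}/K\big)\otimes J^{-1},\qquad J:=L(-r-1)|_{\Gamma'},$$
which is generically an isomorphism. The bundle $J$ is nef and big, $K^{-1}$ is globally generated, and $\dim\Gamma'\geq2$. By Proposition \ref{mumford},
$$H^0(\Gamma',J^{-1})=H^1(\Gamma',K\otimes J^{-1})=0.$$
So the target has no sections, and $\eta=0$.

\subsection*{Case C}
Suppose $\eta\neq0$. Lift $\eta$ locally to $E(r)\otimes L^{-1}$ and apply $u$. This gives local sections $w$ of $V(r)\otimes L^{-1}$ that agree modulo $\rho$. For a component $\Gamma$ of $g^{-1}(R)$, let $b$ be the order of $\rho$ along $\Gamma$, and let $a$ be the minimum of $b$ and the order of $w$. Choose $\Gamma$ with $a/b$ minimal. Then $a<b$, because $\eta\neq0$.

By minimality and the normality of $Z$, the local sections $w^b/\rho^a$ are regular. Since $a<b$, their restrictions to $\Gamma$ agree. They define a nonzero section of
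$$\big(\Sym^bV\big)\big((b-a)r\big)\otimes L^{-b}\big|_\Gamma.$$
In the basis \eqref{smith}, the first coordinate of $w$ is divisible by $\rho$. So at a general point of $\Gamma$ this section is the $b$th power of a vector in the image of $u$.

Let $C$ be a general curve on $\Gamma$, and put $\delta=\deg\O_C(1)$ and $B=\pi(\Gamma)$. Let $V'\subset V|_C$ be the rank $n+1$ subbundle that generically equals the image of $u$. Our section determines a line subbundle $K\subset V'$ with $\deg K\geq(d-r)\delta$. The quotient $V'/K$ is generically generated by $E$, so its degree is at least $n\delta$. Since $V'$ surjects onto $\O_C(d)$ with kernel $\hT_B$, we have $V|_C/V'\cong N_B|_C$. Proposition \ref{NB} now gives
$$(n+2+r)\delta=\deg V|_C>\deg V'\geq(d-r+n)\delta.$$
So $d<2r+2$, contrary to (C). This completes the proof of Theorem 2.

\section{Extending the Morphism}

In this section we assume (A), (B) or (C). Section 3.1 shows that the normal bundle of $X$ comes from $Y$. Section 3.2 builds an ambient space for $Y$ by Grothendieck's method of infinitesimal neighborhoods, cf. \cite[Chapter IV]{H}. Section 3.3 identifies that space.

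\subsection{Descent of the Normal Bundle}

By Theorem 2 and \eqref{pushout}, if $L$ is a line bundle on $Z$ of degree at least $d$, then multiplication by $g^*\theta$ is an isomorphism
\begin{equation}\label{iso}
H^0(Z,L^{-1}(d))\stackrel{\sim}{\longrightarrow}H^1(Z,\pi^*\hT_Y\otimes L^{-1}).
\end{equation}
The trace shows that $g^*$ is injective on the cohomology of vector bundles. Therefore
\begin{equation}\label{onX}
H^1(X,f^*\hT_Y(-d))=\C\,\theta\neq0,\qquad H^1(X,f^*\hT_Y(-k))=0\ \text{ for }k>d.
\end{equation}

\begin{prop}\label{descent}
There is a line bundle $N$ on $Y$ such that $f^*N\cong\O_X(d)$ and
$$H^1\big(Y,\hT_Y\otimes N^{-k}\otimes(f_*\O_X/\O_Y)\big)=0\qquad\text{for all }k\geq1.$$
\end{prop}
\begin{proof}
Let $\sigma\in\Gal(Z/Y)$. Some positive power of $\O_Z(1)$ is pulled back from $Y$, so $\sigma^*\O_Z(d)$ has degree $d$. By \eqref{iso}, there is a unique map
$$c_\sigma:\O_Z(-d)\longrightarrow\sigma^*\O_Z(-d)$$
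that carries $g^*\theta$ to $\sigma^*g^*\theta$. It is a nonzero map between numerically equivalent line bundles, hence an isomorphism. By uniqueness, the $c_\sigma$ satisfy the cocycle condition. So they give a linearization of $\O_Z(-d)$ for which $g^*\theta$ is invariant. Again by uniqueness, its restriction to $\Gal(Z/X)$ is the linearization coming from $\O_X(-d)$.

Let $N^{-1}$ be the sheaf of invariants in $\pi_*\O_Z(-d)$. It is reflexive of rank 1, so it is invertible because $Y$ is nonsingular. Taking invariants under $\Gal(Z/X)$ alone gives $N^{-1}\subset f_*\O_X(-d)$, and hence a nonzero map
$$\iota:f^*N^{-1}\longrightarrow\O_X(-d).$$
Since $g^*\theta$ is invariant, $\theta=\iota(f^*\theta_Y)$ for some $\theta_Y\in H^1(Y,\hT_Y\otimes N^{-1})$. Write $f^*N=\O_X(k)$, so that $k\geq d$. If $k>d$, then \eqref{onX} gives $f^*\theta_Y=0$, although $\theta\neq0$. So $\iota$ is an isomorphism.

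By the trace, $H^1(X,f^*\hT_Y(-kd))$ is the direct sum of $H^1(Y,\hT_Y\otimes N^{-k})$ and the group in the statement. For $k\geq2$ the sum is zero by \eqref{onX}. For $k=1$ it is spanned by $\theta$, which lies in the first summand.
\end{proof}

\subsection{Lifting the Section Ring}

Fix an ample line bundle $H$ on $Y$ with $N\cong H^e$ for some $e\geq1$. For instance, $H=N$ will do. Write $f^*H=\O_X(m)$, so that $d=me$. Put
$$A:=\C[x_0,\dots,x_{n+1}],\qquad S:=\bigoplus_{j\geq0}H^0(Y,H^j).$$
We regard $S$ as a graded subring of $A/(P)$, with $H^0(Y,H^j)$ in degree $mj$. Then $A/(P)$ is finite over $S$, and the complement of the vertex in $\Spec S$ is the nonsingular variety $U_Y$. Since $H^j$ is a direct summand of $f_*\O_X(mj)$,
\begin{equation}\label{acm}
H^i(Y,H^j)=0\qquad\text{for }0<i<n\text{ and all }j\in\Z.
\end{equation}
In particular, $S$ is Cohen-Macaulay.

Let $X_k=V(P^{k+1})$. It has the same underlying space as $X$, so we can define sheaves of graded algebras on $Y$ by
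$$\cA_k:=\bigoplus_{j\in\Z}f_*\O_{X_k}(j),\qquad\cS:=\bigoplus_{j\in\Z}H^j\subset\cA_0.$$

\subsection*{Definition}
A \emph{$k$-lift} over an open subset of $Y$ is a sheaf of graded subalgebras $\cS_k\subset\cA_k$ that is locally of the form
$$\alpha(\cS)\oplus P\alpha(\cS)\oplus\dots\oplus P^k\alpha(\cS),$$
where $\alpha:\cS\rightarrow\cA_k$ is a map of graded algebras lifting the inclusion $\cS\subset\cA_0$.
\vspace{.35cm}

The sum is automatically direct, because $P^i\cA_k/P^{i+1}\cA_k\cong\cA_0$ for $0\leq i\leq k$. For the same reason,
\begin{equation}\label{flat}
\cS_k\cap P^i\cA_k=P^i\cS_k.
\end{equation}

\begin{lem}\label{lifts}
There are $k$-lifts $\cS_k$ over all of $Y$, for $k\geq0$, such that $\cS_k$ reduces to $\cS_{k-1}$.
\end{lem}
\begin{proof}
Start with $\cS_0=\cS$, and suppose $\cS_{k-1}$ is given. Over a small affine open set $U$ it is defined by some $\alpha':\cS\rightarrow\cA_{k-1}$, and $\cS|_U=\O_U[y,y^{-1}]$ with $y$ a generator of $H$. Since $U$ is nonsingular, graded maps from this algebra lift along surjections with nilpotent kernel. So $\alpha'$ lifts to some $\alpha:\cS\rightarrow\cA_k$, which defines a $k$-lift reducing to $\cS_{k-1}$. Conversely, if $\cS_k$ is any $k$-lift reducing to $\cS_{k-1}$, then $\alpha'$ lifts locally to a map into $\cS_k$. So $\cS_k$ arises in this way.

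The liftings of $\alpha'$ are the maps $\alpha+P^k\partial$, where $\partial:\cS\rightarrow\cA_0$ is a derivation of degree $-kd$. Such derivations are the sections of $\hT_Y\otimes f_*\O_X(-kd)$. Adding $P^k\partial$ replaces $\cS_k$ by
$$\{s+P^k\partial(\bar s):s\in\cS_k\},$$
where $\bar s$ is the image of $s$ in $\cS$. This operation does not depend on $\alpha'$. By \eqref{flat}, it fixes $\cS_k$ exactly when $\partial(\cS)\subset\cS$, that is, when $\partial$ is a section of $\hT_Y\otimes N^{-k}$.

So the $k$-lifts that reduce to $\cS_{k-1}$ form a torsor under
$$\hT_Y\otimes N^{-k}\otimes(f_*\O_X/\O_Y).$$
By Proposition \ref{descent}, this torsor has a global section.
\end{proof}

\begin{prop}\label{ring}
There is a finitely generated normal graded subring $\widetilde S\subset A$ containing $P$, such that $A$ is finite over $\widetilde S$ and reduction modulo $P$ induces an isomorphism $\widetilde S/P\widetilde S\cong S$.
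\end{prop}
\begin{proof}
We have $H^0(Y,\cA_k)=A/(P^{k+1})$. Let $\widetilde S$ consist of the polynomials whose class lies in $H^0(Y,\cS_k)$ for every $k$. This is a graded subring, and it contains $P$.

The kernel of $\cS_k\rightarrow\cS_{k-1}$ is $P^k\cS_k\cong\cS$, whose $H^1$ vanishes by \eqref{acm}. So a homogeneous element of $S$ lifts to a compatible system of homogeneous sections of the $\cS_k$. In any fixed degree, $A\rightarrow A/(P^{k+1})$ is bijective for large $k$. Hence the system comes from a polynomial, and $\widetilde S\rightarrow S$ is onto.

Suppose $a\in A$ and $Pa\in\widetilde S$. By \eqref{flat}, $Pa$ is a section of $P\cS_{k+1}$. Multiplication by $P$ embeds $\cA_k$ in $\cA_{k+1}$, so $a$ is a section of $\cS_k$. This holds for all $k$, whence $a\in\widetilde S$. Therefore $\widetilde S/P\widetilde S\cong S$.

It follows that $\widetilde S$ is generated by $P$ and lifts of generators of $S$. By the graded Nakayama Lemma, $A$ is finite over $\widetilde S$. The ring $\widetilde S$ is Cohen-Macaulay because $S$ is. Its spectrum is nonsingular along $U_Y$, since $U_Y$ is a nonsingular Cartier divisor there. So the singular locus is a cone that meets $V(P)$ at most in the vertex, and it has dimension at most 1. As $\dim\widetilde S=n+2$, Serre's criterion shows that $\widetilde S$ is normal.
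\end{proof}

\begin{cor}\label{extension}
There is a normal projective variety $W$ that contains $Y$ as an ample Cartier divisor, and a finite surjective morphism $F:\P^{n+1}\rightarrow W$, such that $F|_X=f$ and $F^{-1}(Y)=X$ as schemes.
\end{cor}
\begin{proof}
Take $W=\Proj\widetilde S$, so that $Y=\Proj S$ is cut out by $P$. Let $y\in Y$. All large powers of $H$ are globally generated, so there are $s,s'\in\widetilde S$ of degrees $mj$ and $m(j+e)$ that do not vanish at $y$. Then $Ps/s'$ is a local equation for $Y$ at $y$, and it pulls back to a local equation for $X$.
\end{proof}

\subsection{Proof of Theorem 1}

We need the following result, conjectured by Gurjar and proved in \cite{G1}. See also \cite{G2}.

\begin{thm}\label{gurjar}
A normal complex analytic germ that is the image of a nonsingular germ under a finite surjective map is a quotient singularity.
\end{thm}

\begin{prop}\label{poly}
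If $Y$ is simply connected and $H$ generates $\Pic Y$, then $\widetilde S$ is a polynomial ring in $n+2$ homogeneous elements.
\end{prop}
\begin{proof}
By the Lefschetz theorem on $(1,1)$-classes, $c_1(H)$ is indivisible in $H^2(Y,\Z)$. So it takes the value 1 on $\pi_2(Y)=H_2(Y,\Z)$, and the homotopy sequence shows that $U_Y$ is simply connected. Using punctured disc bundles in $U_Y$, we see that the vertex of $\Spec S$ has arbitrarily small simply connected punctured neighborhoods.

Apply Theorem \ref{gurjar} to $\Spec A\rightarrow\Spec\widetilde S$. The germ of $\Spec\widetilde S$ at the vertex is $(\C^{n+2},0)/\Lambda$ for a finite linear group $\Lambda$. By the Chevalley-Shephard-Todd Theorem, we may assume that $\Lambda$ contains no pseudoreflections. By purity of the branch locus, the quotient map is then \'etale over the nonsingular locus, which contains $U_Y$.

Let $(\Theta,0)\subset(\C^{n+2},0)$ be the preimage of $\Spec S$ under the quotient map. It is a hypersurface germ of dimension $n+1$ that is nonsingular away from $0$. So it is normal, hence irreducible. On the other hand, $\Theta\setminus\{0\}$ is a covering of degree $|\Lambda|$ of a simply connected punctured neighborhood of the vertex. So $(\Theta,0)$ has $|\Lambda|$ branches.

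Therefore $\Lambda$ is trivial, and $\widetilde S$ is regular at its homogeneous maximal ideal. A minimal set of homogeneous generators of $\widetilde S$ thus has $n+2=\dim\widetilde S$ elements, and these are algebraically independent.
\end{proof}

Now let $f:X\rightarrow Y$ satisfy (A), (B) or (C). Since $X$ is simply connected, $f$ lifts to the universal cover $Y'$ of $Y$. The lift $f'$ is open and has compact image, so it is surjective. Hence $Y'$ is a finite \'etale cover of $Y$. The maps $f$ and $f'$ have the same ramification divisor, and an unramified morphism from $Y$ gives one from $Y'$. So $f'$ satisfies the same condition as $f$.

The group $\Pic Y'$ has no torsion, so it embeds in $\Pic X=\Z$. Let $H$ be its ample generator, and apply Propositions \ref{ring} and \ref{poly} to $f'$. We get
$$\widetilde S=\C[F_0,\dots,F_{n+1}]\subset A.$$
The $F_i$ have no common zero in $\P^{n+1}$, because $A$ is finite over $\widetilde S$. Every degree that occurs in $S$ is a multiple of $m$, and so is $d$. Hence $\deg F_i=ma_i$ for positive integers $a_i$. Since $P\in\widetilde S$, we can write $P=G(F_0,\dots,F_{n+1})$, where $G$ has degree $e=d/m$ for the weights $a_i$. Finally,
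$$S=\widetilde S/P\widetilde S=\C[y_0,\dots,y_{n+1}]/(G).$$
So $Y'=\Proj S$ is the hypersurface $V(G)$ in $\P(a_0,\dots,a_{n+1})$, and $f'$ is given by the $F_i$. This proves Theorem 1.

\begin{cor}\label{constant}
Let $Y$ be a simply connected nonsingular projective variety of dimension $n\geq3$ with very ample canonical bundle. Suppose $\Pic Y$ is generated by an ample line bundle $H$ with $h^0(Y,H)\geq n+3$. Then every morphism to $Y$ from a nonsingular hypersurface in $\P^{n+1}$ is constant. This applies to every nonsingular $n$-dimensional complete intersection of general type cut out by two or more equations, all of degree at least 2.
\end{cor}
\begin{proof}
A nonconstant morphism would be finite, hence surjective. By Theorem 1, the section ring of $H$ would be generated by $n+2$ homogeneous elements, so $h^0(Y,H)\leq n+2$. The complete intersections in question satisfy the hypotheses by the Lefschetz theorems and adjunction.
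\end{proof}

\end{document}
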